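\documentclass[11pt, a4paper]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amssymb,amsfonts}
\usepackage{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\wt}{\widetilde}
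\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Factors with a prescribed classification of E$_0$-semigroups]{On II$_1$ factors with a prescribed classification of E$_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a II$_1$ factor which has exactly one non-inner E$_0$-semigroup up to cocycle conjugacy, and this semigroup is proper. More generally, for every nonempty Borel class of countable structures we construct a full II$_1$ factor whose non-inner E$_0$-semigroups are all proper and are classified up to cocycle conjugacy exactly by the isomorphism types in the class. In particular, the number of proper E$_0$-semigroups on a factor can be any finite number, or countably infinite.

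We also show that every closed submonoid of a locally compact second countable group is the monoid of all endomorphisms of a II$_1$ factor modulo inner automorphisms.
\end{abstract}
\maketitle

\section{Introduction}

The central problem about E$_0$-semigroups, that is, continuous one-parameter semigroups of unital endomorphisms of a von Neumann algebra, is to list those on a given factor up to cocycle conjugacy. On the type I$_\infty$ factor, Arveson reduced this problem to the classification of product systems of Hilbert spaces (see \cite{Arv}). The examples of Tsirelson \cite{Tsi} then showed that there is a continuum of classes, and no complete list is in sight.

For II$_1$ factors the subject begins with Powers \cite{Pow}, and Alevras \cite{Alev} proved that the product system of bimodules is a complete invariant. Margetts and Srinivasan distinguished the Clifford flows of different ranks in \cite{MS}, and found uncountable families on hyperfinite factors of types II$_\infty$ and III$_\lambda$ in \cite{MS1}. Building on \cite{BISS}, Bikram and Markiewicz \cite{BM} introduced the types EI, EII and EIII, showed that all three occur on every properly infinite factor, and obtained infinitely many non-extendable classes on hyperfinite factors. For automorphism groups, Houdayer and Marrakchi \cite{HM} recently proved that the hyperfinite II$_1$ factor has a unique outer flow with full Connes spectrum. All of these results concern particular families. We are not aware of any factor having a proper E$_0$-semigroup for which \emph{all} E$_0$-semigroups have been classified, nor of any for which the number of classes was known to be countable.

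Complete lists do exist for single endomorphisms. Popa and Vaes \cite{PV} showed that the monoid $\End(M)/\Inn(M)$ of a II$_1$ factor can be the commutant of any group of trace preserving automorphisms of an amenable tracial algebra. They used this to realize the self-embedding monoid of every countable structure, as well as many Polish groups as outer automorphism groups. Vaes \cite{Vaes} then realized all locally compact second countable groups. The monoids coming from countable structures have no nontrivial continuous one-parameter semigroups, and groups cannot give rise to proper ones. The counting question has been considered for trace scaling flows by Chakraborty and Novac \cite{CN}: on a full II$_\infty$ factor with locally compact outer automorphism group, if such flows exist, then they form either one class or a continuum of classes.

In this paper we show that the classification of E$_0$-semigroups on a II$_1$ factor can be prescribed in advance. Our main result is Theorem~\ref{thm:main}. \emph{For every nonempty Borel class $\CC$ of countable structures there is a full II$_1$ factor whose non-inner E$_0$-semigroups are all proper, and whose cocycle conjugacy classes of such semigroups correspond bijectively, through a Borel map, to the isomorphism types in $\CC$.} Thus there is a factor with a unique proper E$_0$-semigroup, there is one with exactly $n$ for each $n$, and there is one whose E$_0$-semigroups are classified by countable graphs.

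In Section~\ref{sec:poisson}, we introduce measured structures, which are $\sigma$-finite measure spaces carrying transformations and relations. We attach to each of them a probability measure preserving action, in such a way that embeddings of structures correspond exactly to equivariant factor maps. The construction is a Poisson suspension. The use of the first chaos to recognize maps between suspensions is well known (see \cite{Roy}), and suspensions also appear in \cite{Vaes}. We need in addition to encode relations, since these will distinguish a monoid from the group that it generates.

In Section~\ref{sec:factors}, we combine this with the theorem of Popa and Vaes, which is the only deep result that we use. As a first application we extend the theorem of Vaes from locally compact groups to all their closed submonoids (Theorem~\ref{thm:monoid}).

Section~\ref{sec:paths} contains the main construction, which has to overcome two sources of unwanted semigroups. Firstly, two one-parameter semigroups usually produce many others through Trotter products. We avoid this by realizing a monoid of measurable paths under concatenation, whose one-parameter semigroups are just the constant paths; it is reminiscent of Arveson's path spaces \cite[Chapter~4]{Arv}. Secondly, a semigroup can be rescaled in time. We identify all rescalings by means of a group which maps onto $\R$ but has no one-parameter subgroups. A related phenomenon underlies the II$_\infty$ factors without trace scaling flows in \cite{PV2}.

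Finally, in Section~\ref{sec:examples}, we deduce the main theorem and discuss examples. We emphasize that our factors are built for the purpose. Our results do not classify the E$_0$-semigroups of the hyperfinite II$_1$ factor.

\emph{Throughout, Hilbert spaces and preduals are separable, and endomorphisms are normal, unital and $*$-preserving. Measure spaces are standard and $\sigma$-finite, and sets and maps are taken modulo null sets. An E$_0$-semigroup $\alpha$ on $M$ is proper if $\alpha_t(M)\neq M$ for all $t>0$, and inner if it is cocycle equivalent to the identity semigroup.}

\section{Measured structures and Poisson suspensions}\label{sec:poisson}

Let $(\Omega,\mu)$ and $(\Omega',\mu')$ be measure spaces. A \emph{morphism} $\theta$ from $\Omega$ to $\Omega'$ consists of a measurable subset $\Omega'_\theta\subseteq\Omega'$ and a measurable map $p=p_\theta:\Omega'_\theta\to\Omega$ such that $\mu'(p^{-1}E)=\mu(E)$ for all measurable $E\subseteq\Omega$. It is determined by the isometry
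\[
V_\theta:L^2(\Omega)\to L^2(\Omega'),\qquad V_\theta f=f\circ p \ \text{ on } \Omega'_\theta,\qquad V_\theta f=0 \ \text{ elsewhere}.
\]
We compose morphisms so that $V_{\theta\theta'}=V_\theta V_{\theta'}$, and we topologize them by strong convergence of $V_\theta$. For countable sets with counting measure, a morphism is just an injection $e:\Omega\to\Omega'$, with $p=e^{-1}$.

\begin{Definition}
A \emph{measured structure} is a measure space $(\Omega,\mu)$ together with countable indexed families of
\begin{enumerate}[label=(\alph*)]
\item invertible measure preserving transformations $T$ of $\Omega$;
\item measurable sets $Q\subseteq\Omega$, called \emph{predicates};
\item measurable sets $R\subseteq\Omega\times\Omega$, called \emph{relations}, all of whose sections $R(w)=\{w':(w,w')\in R\}$ have finite measure.
\end{enumerate}
The three index sets form the \emph{signature}. Let $\Omega'$ be a structure of the same signature, with corresponding objects $T'$, $Q'$, $R'$. A morphism $\theta$ from $\Omega$ to $\Omega'$ is an \emph{embedding} if, for all indices,
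\begin{enumerate}[label=(E\arabic*)]
\item $\Omega'_\theta$ is $T'$-invariant and $p\circ T'=T\circ p$;
\item $p^{-1}(Q)=Q'\cap\Omega'_\theta$;
\item $R'(w')=p^{-1}\big(R(p(w'))\big)$ modulo null sets, for almost every $w'\in\Omega'_\theta$.
\end{enumerate}
We write $\Emb(\Omega,\Omega')$ for the set of embeddings, and $\Emb(\Omega)$ for the monoid $\Emb(\Omega,\Omega)$.
\end{Definition}

Our structures will be disjoint unions of pieces, called \emph{sorts}, each of which is declared to be a predicate. A partially defined function $c$ with values in a countable sort will be regarded as the relation with $R(w)=\{c(w)\}$ where $c$ is defined, and $R(w)=\varnothing$ elsewhere. If a self-embedding acts on that sort by the injection $e$, then (E3) says that the domain of $c$ is respected and that $c(w)=e(c(p(w)))$.

There is a similar device for functions with values in a group. Suppose that one of the sorts is a locally compact second countable group $H$ with a left Haar measure, and fix a countable base $\CU$ of relatively compact open subsets of $H$. To \emph{add a coordinate} $c:W\to H$, where $W$ is a sort and $c$ is measurable, means to add the relations
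\[
R_{c,U}(w)=c(w)U\quad (w\in W),\qquad R_{c,U}(w)=\varnothing\quad(w\notin W),\qquad U\in\CU .
\]
Such a sort $H$ always carries the identity map $H\to H$ as a coordinate.

\begin{Lemma}\label{lem:coord}
Let $\theta$ be a morphism from $\Omega$ to itself which satisfies \textup{(E2)} for the sorts. Then $\theta$ satisfies \textup{(E3)} for all the $H$-valued coordinates if and only if there is $h\in H$ such that $H\subseteq\Omega_\theta$, $p(a)=h^{-1}a$ for $a\in H$, and
\[
c(w)=h\,c(p(w)),\qquad w\in W\cap\Omega_\theta,
\]
for each of the coordinates $c:W\to H$.
\end{Lemma}

\begin{proof}
Assume (E3). The set $H\cap\Omega_\theta=p^{-1}(H)$ is not null, so it contains a point $a_0$ with $a_0U=p^{-1}(p(a_0)U)$ modulo null sets for all $U\in\CU$. Since $\CU$ covers $H$ and separates its points, almost every $a\in H$ lies in $\Omega_\theta$ and satisfies $a_0^{-1}a=p(a_0)^{-1}p(a)$. Thus $p(a)=h^{-1}a$ with $h=a_0p(a_0)^{-1}$.

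Once $p$ has this form on $H$, condition (E3) for a coordinate $c$ reads $c(w)U=h\,c(p(w))U$ modulo null sets, for all $U\in\CU$. Taking small neighborhoods $U$ of the identity, we see that this is equivalent to $c(w)=h\,c(p(w))$. This proves both implications.
\end{proof}

We now pass to probability spaces. Let $\Pi(\Omega)$ be the probability space of the Poisson point process on $\Omega\times\R$ whose intensity is the product of $\mu$ with Lebesgue measure, and let $A(\Omega)=L^\infty(\Pi(\Omega))$. A morphism $\theta$ from $\Omega$ to $\Omega'$ gives a measure preserving map $\Pi_\theta:\Pi(\Omega')\to\Pi(\Omega)$, which restricts a configuration to $\Omega'_\theta\times\R$ and pushes it forward by $p\times\id$. We put $A(\theta)f=f\circ\Pi_\theta$.

Recall (see \cite{LP}) that multiple Wiener--It\^o integrals identify $L^2(\Pi(\Omega))$ with the symmetric Fock space over $L^2(\Omega)\otimes L^2(\R)$. Under this identification $A(\theta)$ is the second quantization $\Gamma(V_\theta\otimes1)$. For real $f\in L^2(\Omega\times\R)$, the first order integral $I_1(f)$ has characteristic function
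\begin{equation}\label{eq:levy}
u\mapsto\exp\int\big(e^{iuf}-1-iuf\big).
\end{equation}

Fix a countable dense subgroup $K$ of the group of invertible measure preserving transformations of $\R$. Let $\varphi$ be the involution of $\R$ which exchanges $[1,2)$ and $[2,3)$ by translation and fixes all other points. Given a signature, let $\Lambda$ be the free group with one generator for each $\kappa\in K$ and one for each index in the signature. For a structure $\Omega$ of this signature, the generators act on a configuration $\omega\in\Pi(\Omega)$ by moving each of its points $(w,a)$, respectively, to
\[
(w,\kappa a),\qquad (Tw,a),\qquad \big(w,\varphi^{1_Q(w)}a\big),\qquad \big(w,\varphi^{\,\omega(R(w)\times[0,1))}a\big).
\]
The first three are suspensions of measure preserving transformations. Denote the fourth by $\sigma_R$. It does not change the part of $\omega$ in $\Omega\times[0,1)$. Conditionally on that part, the exponent is finite for almost every $w$, and $\sigma_R$ is the suspension of a measure preserving involution of $\Omega\times(\R\setminus[0,1))$. Hence $\Lambda$ acts on $\Pi(\Omega)$ preserving the probability measure.

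\begin{Theorem}\label{thm:poisson}
Let $\Omega$ and $\Omega'$ be measured structures of the same signature. Then $\theta\mapsto A(\theta)$ is a bijection from $\Emb(\Omega,\Omega')$ onto the set of all $\Lambda$-equivariant, trace preserving, unital normal $*$-homomorphisms $A(\Omega)\to A(\Omega')$. It respects composition, and it is a homeomorphism for the topology of pointwise $\|\cdot\|_2$-convergence.
\end{Theorem}

\begin{proof}
Injectivity and the last sentence follow from $A(\theta)=\Gamma(V_\theta\otimes1)$. It remains to identify the range.

Let $\Theta:A(\Omega)\to A(\Omega')$ be a trace preserving unital normal $*$-homomorphism which intertwines the generators $\kappa\in K$. We claim that $\Theta=A(\theta)$ for some morphism $\theta$. Extend $\Theta$ to an isometry of the $L^2$-spaces, and let $\mathcal K\subseteq\CB(L^2(\R))$ be the weak closure of the Koopman operators of $K$. Second quantization is weakly continuous on contractions, so $\Theta$ intertwines $\Gamma(1\otimes u)$ for all $u\in\mathcal K$.

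The set $\mathcal K$ contains the Koopman operators of all invertible measure preserving transformations. It contains $\frac12\cdot1$, which is the weak limit of the transformations that fix $a$ when $\lfloor ma\rfloor$ is even and send it to $a+2m$ otherwise. It also contains multiplication by $1_J$ for every bounded interval $J$: take the powers of a transformation which fixes $J$ pointwise and is conjugate, on the complement of $J$, to the unit translation of $\R$. An operator commuting with $\mathcal K$ is therefore multiplication by a translation invariant function, so $\mathcal K'=\C1$.

The first chaos is the eigenspace of $\Gamma(\frac12)$ for the eigenvalue $\frac12$, so $\Theta$ maps the first chaos into the first chaos. Since $\mathcal K'=\C1$, it acts there as $V\otimes1$ for an isometry $V:L^2(\Omega)\to L^2(\Omega')$, which preserves real functions. Let $\mu(E)<\infty$. As $\Theta$ preserves distributions, $I_1(1_E\otimes1_{[0,1)})$ and $I_1(V1_E\otimes1_{[0,1)})$ have the same law. By \eqref{eq:levy} and the uniqueness of the L\'evy measure, $V1_E$ is the indicator function of a set $E'$ with $\mu'(E')=\mu(E)$.

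Since $V$ is a linear isometry, the map $E\mapsto E'$ preserves disjointness and countable disjoint unions. It is therefore induced by a morphism $\theta$, and $V=V_\theta$. Now $\Theta$ and $A(\theta)$ agree on the counting variables $\omega(E\times J)$, which generate $A(\Omega)$. This proves the claim.

Next let $\theta$ be any morphism. Clearly $A(\theta)$ intertwines the generators $\kappa$. Looking at the first chaos, we see that it intertwines the generator attached to $T$ if and only if (E1) holds, and the generator attached to $Q$ if and only if (E2) holds.

Finally, consider a relation $R$. For $\omega\in\Pi(\Omega')$ and $w\in\Omega'_\theta$, put
\[
m_1(w)=\omega\big(R'(w)\times[0,1)\big),\qquad m_2(w)=\omega\big(p^{-1}(R(p(w)))\times[0,1)\big).
\]
The configurations $\Pi_\theta\sigma_{R'}\omega$ and $\sigma_R\Pi_\theta\omega$ consist of the points $(p(w),\varphi^{m_1(w)}a)$ and $(p(w),\varphi^{m_2(w)}a)$, respectively, where $(w,a)$ runs over the points of $\omega$ in $\Omega'_\theta\times\R$. Almost surely the second coordinates of the points of $\omega$ are pairwise distinct modulo $\Z$. So the two configurations agree if and only if $m_1(w)-m_2(w)$ is even at every point of $\omega$ in $\Omega'_\theta\times[1,3)$.

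That part of $\omega$ is independent of the part which determines $m_1$ and $m_2$. By Fubini's theorem, $\Pi_\theta\sigma_{R'}=\sigma_R\Pi_\theta$ if and only if, for almost every $w\in\Omega'_\theta$, the Poisson variable
\[
\omega\Big(\big(R'(w)\,\triangle\, p^{-1}(R(p(w)))\big)\times[0,1)\Big)
\]
is almost surely even. This happens exactly when its mean is zero, which is (E3).
\end{proof}

\section{Endomorphisms and E$_0$-semigroups on II$_1$ factors}\label{sec:factors}

For a II$_1$ factor $M$, we give $\End(M)$ the Polish topology of pointwise $\|\cdot\|_2$-convergence. An E$_0$-semigroup on $M$ is the same thing as a continuous homomorphism of monoids $[0,\infty)\to\End(M)$.

Recall that an $\alpha$-cocycle is a strongly continuous family of unitaries in $M$ with $u_{s+t}=u_s\alpha_s(u_t)$. The semigroup $(\Ad u_t\circ\alpha_t)$ is then said to be \emph{cocycle equivalent} to $\alpha$. If $\gamma\in\Aut(M)$, then $(\gamma\circ\Ad u_t\circ\alpha_t\circ\gamma^{-1})$ is said to be \emph{cocycle conjugate} to $\alpha$.

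We will use the following result.

\begin{Theorem}[{Popa and Vaes \cite[Proposition~8.5 and its proof]{PV}}]\label{thm:PV}
Let $(A_0,\tau)$ be an amenable tracial von Neumann algebra and let $\CG$ be a closed subgroup of $\Aut(A_0,\tau)$. Let $\CS$ be the monoid of trace preserving endomorphisms of $A_0$ which commute with $\CG$. Then there are a full II$_1$ factor $M$ and a continuous homomorphism of monoids $\CS\to\End(M)$, $\psi\mapsto\wt\psi$, such that
\begin{enumerate}
\item $\wt\psi(M)'\cap M=\C1$ for every $\psi\in\CS$;
\item every endomorphism of $M$ is unitarily conjugate to $\wt\psi$ for exactly one $\psi\in\CS$.
\end{enumerate}
\end{Theorem}

In \cite{PV} this is expressed, more generally, as an isomorphism between $\N[\CS]$ and the semiring of embeddings of $M$ into its amplifications. The factor $M$ is a generalized Bernoulli crossed product, and $\wt\psi$ acts as $\psi$ on each copy of $A_0$ and fixes the remaining generators. This makes $\psi\mapsto\wt\psi$ continuous and multiplicative.

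Given a measured structure $\Omega$, we apply Theorem~\ref{thm:PV} to $A_0=A(\Omega)$, with $\CG$ the closure of the image of $\Lambda$. We denote the resulting factor by $M_\Omega$. By Theorem~\ref{thm:poisson} we may identify $\CS$ with $\Emb(\Omega)$, which is in particular a Polish space. By a \emph{semigroup in $\Emb(\Omega)$} we will mean a continuous homomorphism of monoids $[0,\infty)\to\Emb(\Omega)$.

\begin{Remark}\label{rem:borel}
A Borel semigroup $(V_t)_{t\geq0}$ of isometries of a separable Hilbert space is strongly continuous. For $t>0$ this is \cite[Theorem~10.2.3]{HP}, and continuity at $0$ follows from $\|V_t\xi-\xi\|=\|V_{1+t}\xi-V_1\xi\|$.
\end{Remark}

\begin{Proposition}\label{prop:reduction}
Let $\Omega$ be a measured structure and let $M=M_\Omega$.
\begin{enumerate}
\item For $\theta\in\Emb(\Omega)$, the endomorphism $\wt\theta$ is surjective if and only if $\theta$ is invertible in $\Emb(\Omega)$.
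\item Every E$_0$-semigroup on $M$ is cocycle equivalent to $(\wt\theta_t)$ for exactly one semigroup $(\theta_t)$ in $\Emb(\Omega)$.
\item Two E$_0$-semigroups $(\wt\theta_t)$ and $(\wt{\theta'_t})$ are cocycle conjugate if and only if there is an invertible $\gamma\in\Emb(\Omega)$ with $\theta'_t=\gamma\theta_t\gamma^{-1}$ for all $t\geq0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Theorem~\ref{thm:PV}, the map $\Ad u\circ\wt\theta\mapsto\theta$ is a well-defined homomorphism of monoids $\End(M)\to\Emb(\Omega)$. It has $\theta\mapsto\wt\theta$ as a section, and it is trivial on inner automorphisms. Statements (1) and (3), and the uniqueness in (2), follow at once.

For the existence in (2), observe that
\[
\big(U(M)/\T\big)\times\Emb(\Omega)\to\End(M),\qquad (\T u,\theta)\mapsto\Ad u\circ\wt\theta,
\]
is a continuous bijection of Polish spaces. By the Lusin--Souslin theorem its inverse is Borel. Using a Borel section of $U(M)\to U(M)/\T$, we can therefore write a given E$_0$-semigroup as $\alpha_t=\Ad u_t\circ\wt\theta_t$, with $t\mapsto u_t$ and $t\mapsto\theta_t$ Borel and $u_0=1$. Then $\theta_s\theta_t=\theta_{s+t}$, so $(\theta_t)$ is continuous by Remark~\ref{rem:borel}.

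Since $\wt\theta_{s+t}(M)$ has trivial relative commutant, we have $u_s\wt\theta_s(u_t)=m(s,t)u_{s+t}$ for a Borel multiplier $m$ with values in $\T$. Every Borel multiplier on $(0,\infty)$ is trivial (see \cite[Section~3.4]{Arv}), so we may assume that $m=1$. The maps $a\mapsto u_t\wt\theta_t(a)$ then extend to a Borel semigroup of isometries of $L^2(M)$, which is strongly continuous by Remark~\ref{rem:borel}. Evaluating at $a=1$, we see that $(u_t)$ is a cocycle.
\end{proof}

Our first application is due to Vaes \cite{Vaes} in the case where $P$ is a group.

\begin{Theorem}\label{thm:monoid}
Let $P$ be a closed submonoid of a locally compact second countable group $H$. Then there are a full II$_1$ factor $M$ and a continuous homomorphism $P\to\End(M)$ which induces an isomorphism $P\cong\End(M)/\Inn(M)$. The cocycle conjugacy classes of E$_0$-semigroups on $M$ correspond bijectively to the continuous homomorphisms $[0,\infty)\to P$, modulo conjugation by $P\cap P^{-1}$.
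\end{Theorem}

\begin{proof}
Let $(U_k)$ be a decreasing base of open neighborhoods of the identity. Let $\Omega$ be the disjoint union of the sorts $H$ and $PU_k$, $k\geq1$, each with left Haar measure, and add the inclusions $PU_k\to H$ as coordinates. For $h\in P$ we have $hPU_k\subseteq PU_k$, so left translation by $h$ is an embedding of $\Omega$.

Conversely, by Lemma~\ref{lem:coord}, for every embedding there is $h\in H$ such that $p(w)=h^{-1}w$ on all the sorts. Since $p$ is measure preserving, its range is conull in $PU_k$. Hence its domain in this sort is $hPU_k$, and $hPU_k\subseteq PU_k$ modulo null sets. As $hPU_k$ is open, we obtain
\[
h\in hPU_k\subseteq\overline{PU_k}\subseteq PU_kU_k^{-1},\qquad k\geq1,
\]
and so $h\in P$ because $P$ is closed. Thus $\Emb(\Omega)\cong P$. This is an isomorphism of topological monoids, because the left regular representation of $H$ is a homeomorphism onto its image. Now apply Theorem~\ref{thm:PV} and Proposition~\ref{prop:reduction}.
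\end{proof}

\begin{Example}
Taking $P=[0,\infty)$, we obtain a II$_1$ factor $M$ with a proper E$_0$-semigroup $\alpha$ such that every endomorphism of $M$ is unitarily conjugate to exactly one $\alpha_t$. All automorphisms of $M$ are inner. Up to cocycle equivalence the only E$_0$-semigroups on $M$ are the rescalings $(\alpha_{ct})_{t\geq0}$ for $c\geq0$, and no two of these are cocycle conjugate.
\end{Example}

\section{A monoid of paths}\label{sec:paths}

For the remainder of this section we fix a nonempty countable set $I$, a closed subgroup $G$ of $\Sym(I)$, and a nonempty closed set $X\subseteq I^I$ which is invariant under the action $g\cdot x=gxg^{-1}$. We will construct a measured structure whose nontrivial semigroups of embeddings are classified by the orbit space $X/G$.

Roughly speaking, the structure is a bundle over the real line, with one kind of fiber over the negative half-line and another over the positive half-line. The embeddings of the first fiber into the second are parametrized by $X$. A translation by $r>0$ moves negative fibers onto the interval $(0,r)$, and in order to do so it has to choose a path $(0,r)\to X$.

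\subsection{The fibers}
Consider the countable sets
\[
B_-=I\ \sqcup\ \{\mathbf i : \mathbf i\in I^m,\ m\geq1\},\qquad
B_+=I\ \sqcup\ \{(\mathbf i,x\mathbf i):\mathbf i\in I^m,\ m\geq1,\ x\in X\},
\]
where $x\mathbf i=(x(i_1),\dots,x(i_m))$, and where a tuple $(i)$ of length one is distinguished from $i\in I$. We give $B_-$ and $B_+$ counting measure, and make them into structures of the same signature as follows. The predicates are $I$ and, for each $m$, the set of elements of length $m$. The relations are the partial functions
\[
\pi_k(\mathbf i)=(i_k),\qquad \pi_k(\mathbf i,\mathbf j)=((i_k),(j_k)),\qquad \rho((i))=i,\qquad \rho((i),(j))=i,
\]
where $\pi_k$ is defined on elements of length at least $k$, and $\rho$ on those of length one. Since $X$ is invariant, $G$ acts entrywise by automorphisms on $B_-$ and on $B_+$.

For $x\in X$, let $\iota_x:B_-\to B_+$ be the identity on $I$, and let $\iota_x(\mathbf i)=(\mathbf i,x\mathbf i)$. The map $x\mapsto\iota_x$ is a homeomorphism onto its image, and
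\begin{equation}\label{eq:iota}
g\iota_xg^{-1}=\iota_{g\cdot x},\qquad g\in G.
\end{equation}

\begin{Lemma}\label{lem:fibers}
An embedding $B_-\to B_-$ is determined by its restriction to $I$. The embeddings $B_-\to B_+$ which are the identity on $I$ are exactly the maps $\iota_x$, $x\in X$.
\end{Lemma}

\begin{proof}
For the first statement, $\rho$ determines the embedding on tuples of length one, and the $\pi_k$ then determine it on all tuples. In the same way, an embedding $B_-\to B_+$ which fixes $I$ has the form $\mathbf i\mapsto(\mathbf i,x\mathbf i)$ for some map $x:I\to I$. Since its values lie in $B_+$, the map $x$ agrees with a member of $X$ on each finite set. As $X$ is closed, $x\in X$. Conversely, each $\iota_x$ is clearly an embedding.
\end{proof}

We need one more countable structure, which records the group $G$. Let $C=\bigsqcup_{m\geq1}B_+^m$, where now we do identify $B_+^1$ with $B_+$. Its predicates are the $G$-orbits, and its relations are the partial functions $C\to B_+$ which pick out the entries of a tuple. An embedding of $C$ is then given entrywise by an injection $g:B_+\to B_+$ which agrees with an element of $G$ on each finite set. Let $\overline G$ denote the monoid of these injections. Each of them preserves $I$ and $B_+\setminus I$, and is determined by its restriction to $I$. Since $G$ is closed in $\Sym(I)$, the invertible elements of $\overline G$ are exactly the elements of $G$.

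\subsection{Rescaling time}
Let $\N_0=\{0,1,2,\dots\}$, and put
\[
D=\Big\{n\in\Z^{\N_0}:\sum_{k\geq0}2^{-k}|n_k|<\infty\Big\},\qquad \chi(n)=\sum_{k\geq0}3^{-k}n_k .
\]
Ternary expansions show that the homomorphism $\chi:D\to\R$ is surjective. On the other hand, no nonzero element of $D$ is divisible by every positive integer.

Let $F_k=\{0,\dots,2^k-1\}$, and let $\nu_k$ be $2^{-k}$ times counting measure on $\Z$. Let $\Delta$ be the set of $d\in\Z^{\N_0}$ with $d_k\in F_k$ for all but finitely many $k$, endowed with the restricted product $\nu$ of the measures $\nu_k$ relative to the sets $F_k$. The series $\chi(d)=\sum_k3^{-k}d_k$ converges for every $d\in\Delta$.

\begin{Lemma}\label{lem:delta}
Let $n\in\Z^{\N_0}$. Then $d+n\in\Delta$ for almost every $d\in\Delta$ if and only if $n\in D$. In that case $d\mapsto d+n$ is an invertible measure preserving transformation of $\Delta$.
\end{Lemma}

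\begin{proof}
On the set where $d_k\in F_k$ for all $k>m$, the events $\{d_k+n_k\notin F_k\}$ for $k>m$ are independent, with probabilities $\min(1,2^{-k}|n_k|)$. The equivalence follows from the Borel--Cantelli lemmas.

If $n\in D$, then translation by $n$ maps the product set $\{d: d_k,\,d_k+n_k\in F_k \text{ for } k>m\}$ onto the product set $\{d: d_k,\,d_k-n_k\in F_k \text{ for } k>m\}$, and it preserves the measure in each factor. As $m\to\infty$, both sequences of sets increase to conull sets.
\end{proof}

\subsection{The structure and its embeddings}
Let $L$ be the group $\R\times\C^*$ with the multiplication
\[
(r,z)(s,v)=(r+|z|^{-2}s,\ zv).
\]
Lebesgue measure is a left Haar measure on $L$. Let $L_+$ and $L_-$ be the subsets where $s>0$ and $s<0$, respectively. Put
\[
U=(0,1)\times\{v:\tfrac12<|v|<2\},
\]
and note that $L_+U\subseteq L_+$.

Let $\Omega$ be the disjoint union of the following sorts, with their natural measures.
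\begin{enumerate}[label=(\roman*)]
\item The groups $L$ and $\R$, and a copy $\Z_k$ of $\Z$ for each $k\geq0$. We add the coordinate $L\to\R$, $(s,v)\mapsto\log|v|$.
\item The space $\Delta$, with the coordinates $d\mapsto d_k\in\Z_k$ and $d\mapsto\chi(d)\in\R$.
\item The structure $C$, with its predicates and relations.
\item The set $W=(L\times I)\cup(L_+\times B_+)$, with the first projection as an $L$-valued coordinate and the second projection as a function into $B_+\subseteq C$.
\item The bundle $Y=\big(L_-\times\Pi(B_-)\big)\sqcup\big(L_+\times\Pi(B_+)\big)$, with the first projection as an $L$-valued coordinate.
\end{enumerate}
We add two families of transformations of $Y$, extended by the identity to the other sorts. The first is the fiberwise action of the group $\Lambda$ which belongs to the common signature of $B_\pm$. The second is the linear action of $\SL_2(\Q)$ on the variable $v\in\C=\R^2$. Finally we add one relation $R$, whose sections are empty outside $W$ and are given on $W$ by
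\[
R(\ell,b)=\big\{(\ell',y)\in Y:\ \ell'\in\ell U \text{ and } y(\{b\}\times[0,1)) \text{ is odd}\big\}.
\]
This makes sense because either $b\in I\subseteq B_\pm$, or $\ell U\subseteq L_+$.

\begin{Proposition}\label{prop:embeddings}
For every $\theta\in\Emb(\Omega)$ there are unique $h=(r,z)\in L$, $n\in D$ and $g\in\overline G$, and an essentially unique measurable family of embeddings $e_s:B_{\sgn(s-r)}\to B_{\sgn(s)}$, $s\in\R$, such that
\begin{equation}\label{eq:data}
r\geq0,\qquad z=\pm\exp\chi(n),\qquad e_s|_I=g|_I\ \text{ for a.e.\ } s,\qquad e_s=g\ \text{ for a.e.\ } s>r,
\end{equation}
and such that $\theta$ acts as follows. On $L$, $\R$, $\Z_k$ and $\Delta$, the map $p$ is left translation by $h^{-1}$, $-\chi(n)$, $-n_k$ and $-n$, respectively. On $C$ and $W$ it is the inverse of the injections $g$ and $(\ell,b)\mapsto(h\ell,gb)$. On $Y$ it is everywhere defined, and
\[
p(\ell,y)=\big(h^{-1}\ell,\ \Pi_{e_s}y\big),\qquad \ell=(s,v).
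\]
Conversely, all data which satisfy \eqref{eq:data} and have $g\in G$ define an element of $\Emb(\Omega)$.
\end{Proposition}

\begin{proof}
Let $\theta\in\Emb(\Omega)$. By Lemma~\ref{lem:coord}, it acts on the sorts $L$ and $\Z_k$ as translation by elements $h=(r,z)$ and $n_k$, and on $\R$ as translation by $\log|z|$. On $C$ it acts by some $g\in\overline G$.

On $\Delta$, the coordinates force $p(d)=d-n$. The range of $p$ is conull, so $d+n\in\Delta$ for almost every $d\in\Delta$. By Lemma~\ref{lem:delta}, $n\in D$ and $p$ is defined almost everywhere on $\Delta$. The coordinate $\chi$ then gives $\log|z|=\chi(n)$.

On $W$ we have $p(\ell,b)=(h^{-1}\ell,g^{-1}b)$ wherever $p$ is defined. Since the range of $p$ is conull, its domain is $\{(h\ell,gb):(\ell,b)\in W\}$, and this set is contained in $W$ modulo null sets. Taking $b$ in the nonempty set $B_+\setminus I$, we get $hL_+\subseteq L_+$, that is, $r\geq0$.

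On $Y$ we have $p(\ell,y)=(h^{-1}\ell,q_\ell(y))$ for some maps $q_\ell$. If $E\subseteq L$ has finite measure, then the preimage of the part of $Y$ over $E$ is contained in the part over $hE$, and the two have the same measure. Thus $p$ is defined almost everywhere on $Y$. Note that
\[
h^{-1}(s,v)=\big(|z|^2(s-r),\ v/z\big).
\]
By disintegration and (E1), for almost every $\ell=(s,v)$ the map
\[
q_\ell:\Pi(B_{\sgn(s)})\to\Pi(B_{\sgn(s-r)})
\]
is measure preserving and $\Lambda$-equivariant. By Theorem~\ref{thm:poisson}, $q_\ell=\Pi_{e_\ell}$ for a unique embedding $e_\ell:B_{\sgn(s-r)}\to B_{\sgn(s)}$, which depends measurably on $\ell$.

Condition (E1) for $\SL_2(\Q)$ says two things. Multiplication by $z$ commutes with $\SL_2(\Q)$, so that $z$ is real, and $e_{(s,v)}$ is $\SL_2(\Q)$-invariant as a function of $v$. This group acts ergodically on $\C^*$, since it is dense in the transitive group $\SL_2(\R)$. Hence $e_{(s,v)}=e_s$ depends only on $s$.

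It remains to examine (E3) for the relation $R$. For $(\ell,b)\in W$, writing $\ell'=(s',v')$, we have
\begin{align*}
R(h\ell,gb)&=\big\{(\ell',y):\ell'\in h\ell U,\ y(\{gb\}\times[0,1))\text{ is odd}\big\},\\
p^{-1}\big(R(\ell,b)\big)&=\big\{(\ell',y):\ell'\in h\ell U,\ y(\{e_{s'}b\}\times[0,1))\text{ is odd}\big\}.
\end{align*}
The parity events attached to distinct points of $B_\pm$ are independent and nontrivial. So these two sets agree if and only if $e_{s'}b=gb$ for almost every $\ell'\in h\ell U$.

A given point $\ell_0$ lies in $\ell U$ for all $\ell$ in the nonempty open set $\ell_0U^{-1}$, and this set meets $L_+$ if $\ell_0\in L_+$. Hence, as $\ell$ runs over any conull subset of $L$ or of $L_+$, the open sets $\ell U$ cover $L$ or $L_+$, respectively, and countably many of them suffice. Since $hL_+=\{(s,v):s>r\}$, condition (E3) for $R$ is equivalent to the last two conditions in \eqref{eq:data}.

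Uniqueness is clear. Conversely, let data be given which satisfy \eqref{eq:data} and have $g\in G$. The stated formulas define a morphism, by Lemma~\ref{lem:delta} and because $r\geq0$, and it preserves all the predicates and the $C$-valued functions. It respects the coordinates by Lemma~\ref{lem:coord}. It satisfies (E1) by Theorem~\ref{thm:poisson} and because $z$ is real. It satisfies (E3) for $R$ by the equivalence just proved.
\end{proof}

If $\theta$ and $\theta'$ have data $(h,n,g,(e_s))$ and $(h',n',g',(e'_s))$, with $h=(r,z)$, then the formulas above show that $\theta\theta'$ has data
\begin{equation}\label{eq:product}
\big(hh',\ n+n',\ gg',\ (e_s\circ e'_{z^2(s-r)})\big).
\end{equation}

\subsection{Classification of the semigroups}
For $x\in X$ and $t\geq0$, let $\theta^x_t\in\Emb(\Omega)$ be given by
\[
h=(t,1),\qquad n=0,\qquad g=\id,\qquad
e_s=\begin{cases}\iota_x,&0<s<t,\\ \id,&\text{otherwise}.\end{cases}
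\]
By \eqref{eq:product} we have $\theta^x_t\theta^x_{t'}=\theta^x_{t+t'}$. The map $t\mapsto\theta^x_t$ is Borel, hence continuous by Remark~\ref{rem:borel}. For fixed $t$, the map $x\mapsto\theta^x_t$ is continuous, by Theorem~\ref{thm:poisson} and dominated convergence.

\begin{Lemma}\label{lem:units}
An element $\gamma\in\Emb(\Omega)$ is invertible if and only if its data satisfy $r=0$ and $g\in G$. In that case
\[
\gamma\,\theta^x_t\,\gamma^{-1}=\theta^{g\cdot x}_{t/z^2},\qquad x\in X,\ t\geq0 .
\]
Every pair $(z,g)\in(0,\infty)\times G$ occurs for some invertible $\gamma$.
\end{Lemma}

\begin{proof}
If $\gamma$ is invertible, then both $h=(r,z)$ and $h^{-1}=(-z^2r,1/z)$ have nonnegative first entry, and $g$ is invertible in $\overline G$. Thus $r=0$ and $g\in G$.

Conversely, if $r=0$ and $g\in G$, then \eqref{eq:data} and Lemma~\ref{lem:fibers} give $e_s=g$ for almost every $s$. The data $(h^{-1},-n,g^{-1},(g^{-1}))$ then define an inverse. The conjugation formula follows from \eqref{eq:product} and \eqref{eq:iota}. The last statement holds because $\chi(D)=\R$.
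\end{proof}

\begin{Theorem}\label{thm:paths}
Let $I$, $G$ and $X$ be as above. There are a full II$_1$ factor $M$ and proper E$_0$-semigroups $\alpha^x$ on $M$, for $x\in X$, with the following properties:
\begin{enumerate}
\item every E$_0$-semigroup on $M$ is either inner or cocycle conjugate to some $\alpha^x$;
\item $\alpha^x$ and $\alpha^y$ are cocycle conjugate if and only if $y\in G\cdot x$;
\item for each $t\geq0$, the map $x\mapsto\alpha^x_t$ is continuous.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $M=M_\Omega$, and let $\alpha^x_t=\wt{\theta^x_t}$. Property (3) was noted above. By Lemma~\ref{lem:units}, $\theta^x_t$ is not invertible for $t>0$, so $\alpha^x$ is proper by Proposition~\ref{prop:reduction}.

(2) By Proposition~\ref{prop:reduction} and Lemma~\ref{lem:units}, $\alpha^x$ and $\alpha^y$ are cocycle conjugate if and only if there are $z\neq0$ and $g\in G$ with $\theta^y_t=\theta^{g\cdot x}_{t/z^2}$ for all $t$. By the uniqueness of the data, this equality means that $z^2=1$ and $y=g\cdot x$.

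(1) By Proposition~\ref{prop:reduction}, it suffices to show that a semigroup $(\theta_t)$ in $\Emb(\Omega)$ is either trivial or conjugate to some $(\theta^x_t)$. Denote the data of $\theta_t$ by $r(t)$, $z(t)$, $n(t)$, $g(t)$ and $e_s(t)$.

We have $n(t)=m\,n(t/m)$ for all $m\geq1$, so $n(t)=0$. Hence $z(t)=\pm1$, and $z(t)=z(t/2)^2=1$. For each $b\in B_+$, the map $t\mapsto g(t)b$ is continuous with values in a discrete set, so $g(t)=\id$. The function $r$ is now additive and nonnegative, so $r(t)=ct$ for some $c\geq0$. By \eqref{eq:data} and Lemma~\ref{lem:fibers}, we have $e_s(t)=\id$ for almost all $s\notin(0,ct)$. In particular, if $c=0$ then the semigroup is trivial.

Suppose that $c>0$. By Lemma~\ref{lem:fibers} there are measurable paths $x_t:(0,ct)\to X$ with $e_s(t)=\iota_{x_t(s)}$. By \eqref{eq:product}, for all $t,t'>0$,
\[
x_{t+t'}(s)=\begin{cases}x_t(s)&\text{for a.e.\ } s\in(0,ct),\\ x_{t'}(s-ct)&\text{for a.e.\ } s\in(ct,ct+ct').\end{cases}
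\]
The first line shows that the paths $x_t$ are the restrictions of a single measurable path $\xi:(0,\infty)\to X$. The second line shows that, for every $t$, we have $\xi(s+ct)=\xi(s)$ for almost every $s$. By Fubini's theorem, $\xi$ is almost everywhere equal to a constant $x\in X$. Thus $\theta_t=\theta^x_{ct}$ for all $t$. By Lemma~\ref{lem:units} with $z=\sqrt c$ and $g=\id$, this semigroup is conjugate to $(\theta^x_t)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Factors with few E$_0$-semigroups}

\begin{Corollary}\label{cor:count}
For every $\kappa\in\{1,2,3,\dots\}\cup\{\aleph_0\}$ there is a full II$_1$ factor which has exactly $\kappa$ non-inner E$_0$-semigroups up to cocycle conjugacy, all of them proper. In particular, there is a II$_1$ factor on which any two non-inner E$_0$-semigroups are cocycle conjugate, and on which a proper one exists.
\end{Corollary}

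\begin{proof}
Apply Theorem~\ref{thm:paths} with $I$ of cardinality $\kappa$, with $G$ trivial, and with $X$ the set of constant maps.
\end{proof}

\begin{Remark}
A finite number of classes is impossible on a properly infinite factor $N\cong N\bar\otimes\CB(\mathcal H)$. Indeed, by \cite[Section~4]{BM}, tensoring the identity semigroup of $N$ with the CCR flows of different indices gives modularly extendable E$_0$-semigroups whose modular extensions have different indices, so they are pairwise not cocycle conjugate.
\end{Remark}

\subsection{Countable structures}
Let $\CL$ be a countable relational language. The $\CL$-structures with underlying set $\N$ form a Polish space, on which $\Sym(\N)$ acts with the isomorphism classes as orbits. By a \emph{Borel class of countable structures} we mean an invariant Borel subset of such a space. We give the set of E$_0$-semigroups on a II$_1$ factor $M$ the Borel structure generated by the evaluations $\alpha\mapsto\alpha_t\in\End(M)$.

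\begin{Theorem}\label{thm:main}
Let $\CC$ be a nonempty Borel class of countable structures. There are a full II$_1$ factor $M$ and a Borel map $\FM\mapsto\alpha^{\FM}$ from $\CC$ to the proper E$_0$-semigroups on $M$ such that
\begin{enumerate}
\item every non-inner E$_0$-semigroup on $M$ is cocycle conjugate to some $\alpha^{\FM}$;
\item $\alpha^{\FM}$ and $\alpha^{\FM'}$ are cocycle conjugate if and only if $\FM\cong\FM'$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We begin with a standard reduction. By the theorem of Lopez-Escobar (see \cite[Theorem~16.8]{Kec}), $\CC$ is the class of models of a sentence of $\CL_{\omega_1\omega}$. Introduce a new relation symbol for each of its countably many subformulas. Then replace the sentence by axioms which tie each new symbol to the symbols of its immediate subformulas, and which assert the symbol of the whole sentence. Each member of $\CC$ has a unique expansion satisfying these axioms, and the expansion map is Borel and equivariant. We may therefore assume that $\CC$ is axiomatized by sentences of the form
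\[
\forall\mathbf a\ \bigvee_{k}\ \exists\mathbf b\ \ \phi_{m,k}(\mathbf a,\mathbf b),\qquad m\in\N,
\]
where the disjunctions are countable and each $\phi_{m,k}$ is finite and quantifier-free.

Let $\CP$ be the set of atomic statements about tuples of natural numbers, so that a structure on $\N$ is a map $\CP\to\{0,1\}$. Let $\CA$ be the set of pairs $a=(m,\mathbf a)$, where $\mathbf a$ is a tuple of natural numbers of the appropriate length. For such a pair, let $\CW_a$ be the set of quadruples $(m,\mathbf a,k,\mathbf b)$, and let $\CW=\bigsqcup_a\CW_a$. Call such a quadruple \emph{true} in a structure if $\phi_{m,k}(\mathbf a,\mathbf b)$ holds there. A structure belongs to $\CC$ exactly when every $\CW_a$ has a true element. Put
\[
I=\N\ \sqcup\ \{0,1\}\ \sqcup\ \CP\ \sqcup\ (\CA\times\N)\ \sqcup\ (\CW\times\N).
\]

Let $X$ be the set of maps $x:I\to I$ with the following properties:
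\begin{enumerate}[label=(\alph*)]
\item $x$ fixes the summands $\N$ and $\{0,1\}$ pointwise, and it maps $\CP$ into $\{0,1\}$, thereby defining a structure $\FM_x$;
\item for each $a\in\CA$, the map $x$ restricts to an involution of $(\{a\}\sqcup\CW_a)\times\N$, which exchanges $\{a\}\times\N$ with $\{w\in\CW_a: w \text{ is true in } \FM_x\}\times\N$ and fixes the other points.
\end{enumerate}
If one of these requirements fails, then this is witnessed by finitely many values of $x$. Hence $X$ is closed. By (b), $\FM_x\in\CC$ for all $x\in X$.

Conversely, let $\FM\in\CC$. For each $a$, the two sets which are to be exchanged in (b) are countably infinite. Matching them in increasing order, with respect to a fixed enumeration of $I$, we obtain a point $x(\FM)\in X$ with $\FM_{x(\FM)}=\FM$. This point depends on $\FM$ in a Borel way.

A permutation $\sigma\in\Sym(\N)$ acts naturally on $\N$, $\CP$, $\CA$ and $\CW$. Let $G$ be the group of those permutations $g$ of $I$ for which there are $\sigma\in\Sym(\N)$ and $\beta_a\in\Sym(\N)$, $a\in\CA$, such that $g$ fixes $\{0,1\}$ pointwise, acts by $\sigma$ on $\N$ and $\CP$, and satisfies
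\[
g(a,j)=(\sigma a,\beta_aj),\qquad g(w,j)=(\sigma w,j).
\]
Then $G$ is closed in $\Sym(I)$, the set $X$ is invariant, and $\FM_{g\cdot x}=\sigma\FM_x$. If $\FM_x=\FM_y$, then for each $a$ the maps $x$ and $y$ give two bijections from $\{a\}\times\N$ onto the same set, and these differ by a permutation $\beta_a$. So $y=g\cdot x$ for some $g\in G$ with $\sigma=\id$.

It follows that $x,y\in X$ lie in the same $G$-orbit if and only if $\FM_x\cong\FM_y$. Now apply Theorem~\ref{thm:paths}, and put $\alpha^{\FM}=\alpha^{x(\FM)}$.
\end{proof}

\begin{Example}
There is a II$_1$ factor whose non-inner E$_0$-semigroups are classified exactly by the countably infinite graphs. There is another for which they are classified by the countable dense linear orders, and one for which they are classified by the nonzero subgroups of $\Q$ up to isomorphism.

More generally, the number of isomorphism types of countably infinite models of any sentence of $\CL_{\omega_1\omega}$ is the number of cocycle conjugacy classes of proper E$_0$-semigroups on some II$_1$ factor. (For a sentence with no such models, take $P$ trivial in Theorem~\ref{thm:monoid}.) In particular, any sentence with exactly $\aleph_1$ countable models yields a factor with exactly $\aleph_1$ proper E$_0$-semigroups.
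\end{Example}

\subsection{Invariants}

\begin{Remark}
The invariants studied in \cite{BM} take the same value on all the semigroups $\alpha=\alpha^x$ of Theorem~\ref{thm:paths}. Indeed, $\alpha_t(M)'\cap M=\C1$ by Theorem~\ref{thm:PV}, while $\alpha_t(M)\neq M$ for $t>0$. Hence $\alpha$ is not modularly extendable, by \cite[Corollary~3.7]{BISS}. The fibers of its coupling superproduct system consist of the $\alpha_t(M)$-central vectors of $L^2(M)$, so they are one-dimensional and the coupling index is zero.

Finally, a proper subfactor has Jones index at least $2$. So for $t>0$ the relative commutant index satisfies
\[
c_\alpha(t)=[M:\alpha_t(M)]=[M:\alpha_{t/m}(M)]^m\geq2^m
\]
for every $m$, and it is infinite.
\end{Remark}

\begin{Remark}
We do not know whether Theorem~\ref{thm:main} remains true when isomorphism of countable structures is replaced by the orbit equivalence relation of an arbitrary Polish group action.
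\end{Remark}

\end{document}
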